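\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\grt}{\mathfrak{grt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Kummer congruences in the stable derivation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

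\begin{abstract}
Let $N_m$ be the least possible denominator of an element of odd weight $m$ of the Grothendieck--Teichm\"uller Lie algebra whose coefficient of $x^{m-1}y$ is one. Using the Galois action on the fundamental group of the projective line minus three points, Sharifi bounded the exponent of an odd prime $p$ in $N_m$ from above, assuming Vandiver's conjecture at $p$. We prove that this bound is attained for all $m\le p^2-p+1$, and that in every weight it is positive if and only if $p$ divides $N_m$. Our lower bounds are unconditional. They come from congruences satisfied by the coefficients of every integral Lie polynomial, which we derive from a filtration of the Lie ring of $p\times p$ matrices. The exact exponents of the odd primes below $\sqrt m+1$ are determined only in part.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Grothendieck--Teichm\"uller Lie algebra $\grt_1$ of Drinfeld \cite{Dr} consists of the Lie polynomials $\psi(x,y)$ that satisfy three linear equations with integer coefficients. It therefore comes with a natural lattice $\calD$, the stable derivation algebra of Ihara \cite{Ih02}. For each prime $p$, the Galois action on the pro-$p$ fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$ gives rise to a graded Lie algebra $\g$ over $\Z_p$, and in each weight $m$ there are maps
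\begin{equation}\label{eq:diagram}
\g_m\ \stackrel{\iota}{\longrightarrow}\ \calD_m\otimes\Z_p\ \stackrel{c}{\longrightarrow}\ \Z_p\ ,
\end{equation}
where $\iota$ is injective and $c$ takes the coefficient of $x^{m-1}y$. The left-hand term is an arithmetic object attached to $p$, whereas the middle term comes from a single lattice defined by linear algebra. Ihara conjectured that $\iota$ is nevertheless an isomorphism, at least for $m<p$; see \cite{Ih02} and \cite[Sec.~2]{Sh}.

The first numerical invariant on which the two sides can be compared is the positive generator $N_m$ of $c(\calD_m)$, for odd $m\ge3$. In other words, $N_m$ is the least possible denominator of a ``zeta element'' $\sigma_m=\ad(x)^{m-1}(y)+\cdots$ of $\grt_1$. The composite map in \eqref{eq:diagram} is a multiple of the $m$-th Soul\'e character, and these characters satisfy Kummer congruences. Sharifi \cite{Sh} computed its image for every odd prime $p$ satisfying Vandiver's conjecture, and deduced that
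\begin{equation}\label{eq:Sharifi}
v_p(N_m)\ \le\ e_p(m):=v_p\big((pk)!\big)-v_p\big((m-1)!\big)\ ,\qquad k=\left\lfloor\frac{m-3}{p-1}\right\rfloor ,
\end{equation}
with equality if $\iota$ is an isomorphism in weight $m$. The number $e_p(m)$ vanishes for $m<3p$. Beyond that range, equality in \eqref{eq:Sharifi} asserts that all integral solutions of the linear equations obey a divisibility which, for Galois elements, is explained by the Kummer congruences. The Galois action constructs solutions, so it only yields upper bounds for denominators; this is also how it is used for associators in \cite{APS}.

The structure of $\grt_1$ over $\Q$ is now known: it is a free Lie algebra on one zeta element in each odd weight $m\ge3$, by the work of Brown \cite{Br} and the recent proof of the Deligne--Drinfeld conjecture \cite{OAI,Wi}. These proofs use the prime $2$, and they have led to precise integrality results at that prime \cite{Hi,Wi}. They do not decide whether equality holds in \eqref{eq:Sharifi}. For odd $p$, the only lower bounds for $v_p(N_m)$ that we know from the literature are those that can be read off from computations in low weights or from the evaluation of the multiple zeta values $\zeta(a,\ldots,a)$; the latter gives nothing unless $p$ divides $m$.

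In this paper, we establish a lower bound that is often equal to the upper one. We show, unconditionally, that for every odd prime $p$ and every odd $m\ge 3$,
\begin{equation}\label{eq:lower}
v_p(N_m)\ \ge\ k-n\ ,\qquad n=\left\lfloor\frac{m-1}{p}\right\rfloor ,
\end{equation}
with a further improvement when $p^2$ divides $m$. Since $e_p(m)=k-n+v_p(k!/n!)$, this has the following consequences at each odd prime satisfying Vandiver's conjecture, and in particular at each odd prime below $2^{31}$ \cite{HHO}. First, equality holds in \eqref{eq:Sharifi} whenever $k!/n!$ is prime to $p$, which includes all weights $m\le p^2-p+1$. In these weights, $\iota$ is surjective modulo the kernel of $c$. Second, in every weight, $p$ divides $N_m$ if and only if
\[
p=\lceil m/d\rceil\quad\text{for some positive integer $d$ that divides neither $m-1$ nor $m-2$.}
\]
We do not prove equality in \eqref{eq:Sharifi} for all $m$ and $p$. For a given $m$, the gap $v_p(k!/n!)$ can only be nonzero for $p<\sqrt m+1$, but it is unbounded when $p$ is fixed and $m$ grows.

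The proof of \eqref{eq:lower} compares two facts about the sum of the coefficients of $\psi$ over the rearrangements of a word $x^{k_1-1}y\cdots x^{k_d-1}y$. On the one hand, for $\psi\in\grt_1$ this sum is an explicit multiple of $c(\psi)$. This is the symmetric sum formula of Hoffman \cite{Ho}, which is available here thanks to Furusho's theorem \cite{Fu11} that the pentagon equation implies the double shuffle relation. On the other hand, we show that if all the $k_i$ are at most $p$, then this sum is divisible by a definite power of $p$ for \emph{every} integral Lie polynomial. To do so, we write it as a matrix entry of $\psi(X,Y)$, where $X$ is nilpotent of size $p$ and $Y$ has rank one. Such pairs are the residues of hypergeometric equations, and the case of size two is used to extract coefficients of associators in \cite{Te}. Modulo $p$, matrices of size $p$ are differential operators on $\F_p[\xi]/(\xi^p)$. Taking brackets lowers their orders, and once the order is exhausted, brackets begin to produce factors of~$p$.

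\subsection*{Layout}
Section~\ref{sec:background} fixes the notation and states the results of Furusho and Sharifi on which we rely. Section~\ref{sec:congruences}, which makes no use of $\grt_1$, contains the filtration of the Lie ring of matrices and the congruences for Lie polynomials. In Section~\ref{sec:Nm}, we prove the lower bound and compare it with \eqref{eq:Sharifi}. Finally, Section~\ref{sec:MZV} gives an application to real multiple zeta values and records what remains to be done.

\section{Background, notations, and recollections}\label{sec:background}

The letter $p$ always stands for a prime, $v_p$ for the $p$-adic valuation, and $\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$.

\subsection{Lie polynomials}

Let $\f\subset\Z\langle x,y\rangle$ be the free Lie ring on $x$ and $y$, that is, the $\Z$-span of the iterated commutators of these letters. The \emph{weight} of a word is its length, and its \emph{depth} is its degree in $y$. We write $\f_m$ for the component of weight $m$, and $(\psi\,|\,w)$ for the coefficient of a word $w$ in $\psi$. For $\psi$ of weight $m$, we put
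\[
c(\psi):=(\psi\,|\,x^{m-1}y)\ .
\]
The Lyndon basis of $\f$ is unitriangular with respect to the basis of words \cite[Ch.~5]{Re}. Hence $\f$ is a direct summand of the abelian group $\Z\langle x,y\rangle$, and a rational Lie polynomial belongs to $\f$ if and only if all its coefficients are integers.

\begin{definition}
Let $\lambda$ be a partition of $m$ with $d$ parts. The \emph{symmetric sum} of type $\lambda$ of a polynomial $\psi$ of weight $m$ is
\[
S_\lambda(\psi):=\sum_{(k_1,\ldots,k_d)}\big(\psi\,\big|\,x^{k_1-1}y\cdots x^{k_d-1}y\big)\ ,
\]
where $(k_1,\ldots,k_d)$ runs over the distinct orderings of the parts of $\lambda$.
\end{definition}

Given commuting variables $h_1,h_2,\ldots$, we denote by $h_\lambda$ the monomial $h_{k_1}\cdots h_{k_d}$.

\subsection{The stable derivation algebra}

Let $\mathfrak{t}_4$ be the Lie algebra over $\Q$ with generators $t_{ij}=t_{ji}$, for $1\le i\ne j\le4$, and relations $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct $i,j,k,l$. For $m\ge3$, the component of weight $m$ of $\grt_1$ consists of the elements $\psi\in\f_m\otimes\Q$ such that
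\begin{gather*}
\psi(x,y)+\psi(y,x)=0\ ,\qquad \psi(x,y)+\psi(y,-x-y)+\psi(-x-y,x)=0\ ,\\
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23})\ .
\end{gather*}
For odd $m$, there is a solution with $c(\psi)\ne0$ \cite{Dr}.

\begin{definition}
The component of weight $m$ of the \emph{stable derivation algebra} is the lattice $\calD_m:=\grt_1\cap\f_m$. For odd $m\ge3$, the integer $N_m>0$ is defined by $c(\calD_m)=N_m\Z$.
\end{definition}

\subsection{The double shuffle relation}

Equip $\Q\langle Y_1,Y_2,\ldots\rangle$ with the coproduct given by $\Delta_*(Y_j)=\sum_{i=0}^jY_i\otimes Y_{j-i}$, where $Y_0=1$. Let $\pi_Y$ be the linear map that annihilates the words ending with $x$ and sends $x^{k_1-1}y\cdots x^{k_d-1}y$ to $(-1)^dY_{k_1}\cdots Y_{k_d}$. Following Racinet \cite{Ra}, with the signs of \cite{Fu11}, we say that $\psi\in\f_m\otimes\Q$ \emph{satisfies the double shuffle relation} if
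\[
\psi_*:=\pi_Y(\psi)+\frac{(-1)^m}{m}\,c(\psi)\,Y_1^m
\]
is primitive for $\Delta_*$.

\begin{proposition}[{\cite[Th.~0.2 and Cor.~0.3]{Fu11}}]\label{prop:Furusho}
Every homogeneous element of $\grt_1$ satisfies the double shuffle relation.
\end{proposition}

We shall need only one consequence of this relation, the reduction modulo products of Hoffman's formula \cite{Ho}. We include its short proof.

\begin{proposition}\label{prop:Hoffman}
Suppose that $\psi\in\f_m\otimes\Q$, $m\ge3$, satisfies the double shuffle relation. Let $\lambda\ne(1,\ldots,1)$ be a partition of $m$ with $d$ parts, of which $a_i$ are equal to $i$. Then
\[
S_\lambda(\psi)=\frac{(d-1)!}{a_1!\,a_2!\cdots}\ c(\psi)\ .
\]
\end{proposition}

\begin{proof}
The substitution $Y_i\mapsto h_i$ is a morphism of bialgebras onto $\Q[h_1,h_2,\ldots]$, if we declare the series $H(t)=1+\sum_{i\ge1}h_it^i$ to be group-like. Write $\log H(t)=\sum_{i\ge1}\ell_it^i$. The elements $\ell_i$ are primitive and freely generate $\Q[h_1,h_2,\ldots]$ as a commutative algebra, so they span its primitive elements. Therefore the image of $\psi_*$ is a multiple of $\ell_m$. Comparing the coefficients of $h_m$, we find that it is $-c(\psi)\ell_m$. The coefficient of $h_\lambda$ is $(-1)^dS_\lambda(\psi)$ in the image of $\psi_*$, and it is $(-1)^{d-1}(d-1)!/\prod_i a_i!$ in $\ell_m$. The formula follows.
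\end{proof}

\subsection{The Galois Lie algebra}

Let $p$ be odd. The absolute Galois group of $\Q(\mu_{p^\infty})$ acts by outer automorphisms on the pro-$p$ fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$ over $\overline{\Q}$. The kernels of its actions on the lower central series quotients form a filtration, whose associated graded object is the Lie algebra $\g=\bigoplus_m\g_m$. Ihara constructed the embedding $\iota$ of \eqref{eq:diagram}; we refer to \cite{Ih02,Sh} for details.

We call $p$ a \emph{Vandiver prime} if it is odd and does not divide the class number of the maximal real subfield of $\Q(\mu_p)$. Every odd regular prime is a Vandiver prime, and Vandiver's conjecture says that every odd prime is.

\begin{proposition}[{\cite[Prop.~6, Cor.~7 and its proof]{Sh}}]\label{prop:Sharifi}
If $p$ is a Vandiver prime and $m\ge3$ is odd, then $c(\iota(\g_m))=p^{e_p(m)}\Z_p$, with $e_p(m)$ as in \eqref{eq:Sharifi}. In particular, $v_p(N_m)\le e_p(m)$.
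\end{proposition}

\section{Congruences for the coefficients of Lie polynomials}\label{sec:congruences}

The aim of this section is to show that certain symmetric sums of an arbitrary element of $\f$ are divisible by a power of $p$. Here $p$ may be any prime.

\subsection{Matrices as differential operators}

Let $M:=\End(\Z_{(p)}^{\,p})$, and let $e_0,\ldots,e_{p-1}$ be the standard basis of $\Z_{(p)}^{\,p}$; we agree that $e_{-1}=e_p=0$. We consider the following elements of $M$:
\[
\xi(e_j)=e_{j+1}\ ,\qquad \partial(e_j)=j\,e_{j-1}\ ,\qquad E_i(e_j)=\delta_{j,0}\,e_i\quad(0\le i\le p)\ .
\]
In particular, $E_p=0$. We denote by $O$ the commutative subring $\Z_{(p)}[\xi]$ of $M$.

\begin{definition}
For $i\ge-1$, we put
\[
F_i:=\big\{T\in M\ \big|\ \ad(\xi)^{i+1}(T)\in pM\big\}\ .
\]
\end{definition}

Thus $pM=F_{-1}\subset F_0\subset F_1\subset\cdots$, and for $i\ge0$, we have $T\in F_i$ if and only if $[\xi,T]\in F_{i-1}$. Modulo $p$, this is Grothendieck's filtration of the differential operators on $\F_p[\xi]/(\xi^p)$ by order. The last assertion of the following proposition is the one that goes beyond characteristic~$p$.

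\begin{proposition}\label{prop:order}\leavevmode
\begin{enumerate}
\item We have $F_0=O+pM$ and $F_{p-1}=M$.
\item We have $\partial\in F_1$, and $E_{i-1}\in F_{p-i}$ for $1\le i\le p$.
\item For $i,j\ge0$, we have $[F_i,F_j]\subset F_{i+j-1}$.
\item We have $[F_0,F_0]\subset pF_{p-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The vector $e_0$ is cyclic for $\xi$ modulo $p$, so every matrix over $\F_p$ that commutes with $\xi$ is a polynomial in $\xi$. This gives the first equality. The second one follows from $\ad(\xi)^p\equiv\ad(\xi^p)=0\pmod p$.

\smallskip

(2) The operator $[\partial,\xi]$ fixes $e_j$ for $j<p-1$ and multiplies $e_{p-1}$ by $1-p$. It is therefore the identity modulo $p$, and so $\partial\in F_1$. Next, for $0\le j<p$, we have $E_j\xi=0$ and $\xi E_j=E_{j+1}$. Hence $\ad(\xi)^{p-i+1}(E_{i-1})=E_p=0$.

\smallskip

(3) We use induction on $i+j$. If $i=j=0$, the claim follows from (1), since $O$ is commutative. Suppose that $i+j\ge1$, and let $T\in F_i$ and $T'\in F_j$. Then
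\[
[\xi,[T,T']]=[[\xi,T],T']+[T,[\xi,T']]\ \in\ [F_{i-1},F_j]+[F_i,F_{j-1}]\ .
\]
Both summands on the right are contained in $F_{i+j-2}$. Indeed, a summand with nonnegative indices is covered by the induction hypothesis, and a summand involving $F_{-1}$ lies in the ideal $pM\subset F_{i+j-2}$. Consequently, $[T,T']\in F_{i+j-1}$.

\smallskip

(4) By (1), two elements of $F_0$ can be written as $a+pU$ and $a'+pU'$ with $a,a'\in O$ and $U,U'\in M=F_{p-1}$. Their bracket is
\[
p\big([a,U']+[U,a']+p[U,U']\big)\ .
\]
The first two terms in the parentheses belong to $F_{p-2}$ by (3), and the last one belongs to $pM\subset F_{p-2}$.
\end{proof}

\subsection{A filtration of the Lie ring of matrices}

Let us now give an operator of order $i$ the degree $i-1$, and give the scalar $p$ the degree $1-p$.

\begin{definition}
For $q\in\Z$, we denote by $G_q\subset M$ the sum of the submodules $p^sF_i$ over all pairs of integers $s\ge0$ and $i\ge0$ such that
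\[
i-1-s(p-1)\le q\ .
\]
\end{definition}

\begin{proposition}\label{prop:filtration}
For all $q,q'\in\Z$, we have $[G_q,G_{q'}]\subset G_{q+q'}$. Moreover, for every $j\ge1$,
\[
G_{-j}\subset p^{\lceil (j-1)/(p-1)\rceil}M\ .
\]
\end{proposition}

\begin{proof}
Let $p^sF_i$ and $p^{s'}F_{i'}$ be among the submodules that define $G_q$ and $G_{q'}$ respectively, so that
\[
i+i'-2-(s+s')(p-1)\le q+q'\ .
\]
If $i+i'\ge1$, their bracket is contained in $p^{s+s'}F_{i+i'-1}$ by Proposition~\ref{prop:order}~(3), and the displayed inequality says that this submodule lies in $G_{q+q'}$. If $i=i'=0$, their bracket is contained in $p^{s+s'+1}F_{p-2}$ by Proposition~\ref{prop:order}~(4). This submodule also lies in $G_{q+q'}$, because
\[
(p-2)-1-(s+s'+1)(p-1)=-2-(s+s')(p-1)\le q+q'\ .
\]
For the last assertion, note that $i\ge0$ and $i-1-s(p-1)\le-j$ imply $s(p-1)\ge j-1$.
\end{proof}

\begin{remark}
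This filtration is not compatible with the associative product. Indeed, the identity matrix belongs to $G_{-1}$ but not to $G_{-2}$. This is why the congruences below are specific to Lie polynomials.
\end{remark}

\subsection{Divisibility of symmetric sums}

\begin{theorem}\label{th:congruence}
Let $\lambda$ be a partition of $m$ with $d$ parts, all of which are at most $p$. Then for every $\psi\in\f_m$, we have
\[
v_p\big(S_\lambda(\psi)\big)\ \ge\ \left\lceil\frac{m-1}{p-1}\right\rceil-d\ .
\]
\end{theorem}

\begin{proof}
Let us put $j:=m-(p-1)d$, so that the right-hand side is $\lceil(j-1)/(p-1)\rceil$. Since $S_\lambda(\psi)$ is an integer, we may assume that $j\ge1$. We evaluate $\psi$ on the matrices
\[
X:=\partial\ ,\qquad Y:=\sum_{i=1}^p\frac{h_i}{(i-1)!}\,E_{i-1}\ ,
\]
which belong to $M[h_1,\ldots,h_p]$ because the factorials involved are prime to $p$. Let $T_\lambda\in M$ be the coefficient of $h_\lambda$ in $\psi(X,Y)$.

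\smallskip

First, we show that $S_\lambda(\psi)$ is an entry of $T_\lambda$. Let $e_0^*$ be the coordinate function of $e_0$. We have $Xe_0=0$, so the words ending with $x$ do not contribute to $\psi(X,Y)e_0$. Furthermore, $Yv=e_0^*(v)\,Ye_0$ for every vector $v$, and
\[
e_0^*\big(X^{i-1}Ye_0\big)=
\begin{cases}
h_i,&\text{if } 1\le i\le p,\\
0,&\text{if } i>p.
\end{cases}
\]
It follows that $e_0^*(X^{k_1-1}Y\cdots X^{k_l-1}Ye_0)$ is equal to $h_{k_1}\cdots h_{k_l}$ if all the $k_i$ are at most $p$, and vanishes otherwise. Summing over all words, we obtain $e_0^*(T_\lambda e_0)=S_\lambda(\psi)$.

\smallskip

Next, we show that $T_\lambda\in G_{-j}$. By Proposition~\ref{prop:order}~(2), we have $X\in G_0$, and the coefficient of $h_i$ in $Y$ belongs to $G_{p-1-i}$. Let $k_1,\ldots,k_d$ be the parts of $\lambda$. Since $\psi$ is an integral combination of iterated commutators, $T_\lambda$ is an integral combination of iterated commutators whose entries are copies of $X$ together with the coefficients of $h_{k_1},\ldots,h_{k_d}$ in $Y$. By the first assertion of Proposition~\ref{prop:filtration}, each of these belongs to $G_q$ with
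\[
q=\sum_{i=1}^d(p-1-k_i)=-j\ .
\]
The second assertion of that proposition shows that all the entries of $T_\lambda$ are divisible by $p^{\lceil(j-1)/(p-1)\rceil}$, as required.
\end{proof}

\begin{example}
For $p=3$ and $\lambda=(3,3,3)$, the theorem says that the coefficient of $(x^2y)^3$ in any element of $\f$ is divisible by $3$. This cannot be improved: writing $y_i=\ad(x)^i(y)$, the coefficient of this word in $[y_1,[y_1,y_4]]$ is $-6$.
\end{example}

\section{The denominators of the zeta elements}\label{sec:Nm}

We now combine Theorem~\ref{th:congruence} with the double shuffle relation, and compare the outcome with the Galois side. Throughout this section, $m\ge3$ is odd.

\subsection{The lower bound}

\begin{definition}
For a prime $p$, we put
\[
b_p(m):=\left\lceil\frac{m-1}{p-1}\right\rceil-\left\lceil\frac mp\right\rceil+\max\big(v_p(m)-1,\,0\big)\ .
\]
\end{definition}

\begin{theorem}\label{th:lower}
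If $\psi\in\f_m$ satisfies the double shuffle relation, then $v_p(c(\psi))\ge b_p(m)$ for every prime $p$. In particular,
\[
v_p(N_m)\ge b_p(m)\ .
\]
\end{theorem}

\begin{proof}
Let $d:=\lceil m/p\rceil$, and consider the partition $\lambda=(p,\ldots,p,l)$ of $m$ with $d$ parts, where $l=m-p(d-1)$ satisfies $1\le l\le p$. It has a part greater than one, since $m\ge3$. Proposition~\ref{prop:Hoffman} gives
\begin{equation}\label{eq:c-via-S}
c(\psi)=
\begin{cases}
S_\lambda(\psi),&\text{if $p$ does not divide $m$},\\
\frac mp\,S_\lambda(\psi),&\text{if $p$ divides $m$}.
\end{cases}
\end{equation}
The first claim now follows from Theorem~\ref{th:congruence}, and the second one from Proposition~\ref{prop:Furusho}.
\end{proof}

\subsection{Comparison with the Galois Lie algebra}

For the rest of this section, $p$ is odd, and we use the notation
\[
k=\left\lfloor\frac{m-3}{p-1}\right\rfloor,\qquad n=\left\lfloor\frac{m-1}{p}\right\rfloor
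\]
of the introduction.

\begin{proposition}\label{prop:Legendre}
We have $k\ge n$, and
\[
e_p(m)=k-n+\sum_{n<d\le k}v_p(d)\ ,\qquad b_p(m)=k-n+\sum_{\substack{n<d\le k\\ pd=m}}v_p(d)\ .
\]
\end{proposition}

\begin{proof}
The inequality $k\ge n$ means that $(p-1)n\le m-3$. This is clear for $n=0$, and follows from $pn\le m-1$ for $n\ge2$. For $n=1$, we have $m\ge p+1$, and hence $m\ge p+2$ since both numbers are odd.

By Legendre's formula, $v_p((pk)!)=k+v_p(k!)$ and $v_p((m-1)!)=n+v_p(n!)$, which gives the expression for $e_p(m)$.

The odd number $m-2$ is not a multiple of the even number $p-1$, so
\[
\left\lceil\frac{m-1}{p-1}\right\rceil=\left\lfloor\frac{m-2}{p-1}\right\rfloor+1=k+1\ ,
\]
while $\lceil m/p\rceil=n+1$. If $p^2$ does not divide $m$, both the last term in the definition of $b_p(m)$ and the last sum in the statement vanish. If $p^2$ divides $m$, then $d=m/p$ is equal to $n+1$ and is at least $3$. Hence $(p-1)d\le m-3$, that is, $d\le k$, and both quantities are equal to $v_p(m/p)$.
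\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{th:main}
Let $p$ be a Vandiver prime and let $m\ge3$ be odd. Suppose that the interval $(n,k]$ contains no multiple of $p$, except possibly $m/p$. Then
\[
v_p(N_m)=v_p\big((pk)!\big)-v_p\big((m-1)!\big)
\]
and
\[
\calD_m\otimes\Z_p=\iota(\g_m)+\ker(c)\ .
\]
The hypothesis on the interval is satisfied whenever $m\le p^2-p+1$, and in particular whenever $p\ge\sqrt m+1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:lower} and Proposition~\ref{prop:Sharifi}, we have
\begin{equation}\label{eq:sandwich}
b_p(m)\le v_p(N_m)\le e_p(m)\ .
\end{equation}
Under our hypothesis, the two bounds coincide by Proposition~\ref{prop:Legendre}. Thus the modules $\calD_m\otimes\Z_p$ and $\iota(\g_m)$ have the same image $p^{e_p(m)}\Z_p$ under $c$, which proves the second equality. Finally, if $m\le p^2-p+1$, then $m-3<p(p-1)$, so that $k<p$ and the interval $(n,k]$ contains no multiple of $p$.
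\end{proof}

\begin{example}
The following table gives the two bounds for $p=5$, starting from the first weight in which they are nonzero.
\[
\begin{array}{c|ccccccccccccccc}
m&15&17&19&21&23&25&27&29&31&33&35&37&39&41&43\\ \hline
b_5(m)&1&0&1&0&1&2&1&1&1&1&2&1&2&1&2\\
e_5(m)&1&0&1&0&2&2&1&1&1&1&2&1&2&1&3
\end{array}
\]
So $v_5(N_m)$ is determined for all odd $m\le41$ other than $23$. Theorem~\ref{th:main} also applies in some higher weights; for instance, for $m=79$ we have $n=15$ and $k=19$, and hence $v_5(N_{79})=4$.
\end{example}

\subsection{The prime divisors}

Although the two bounds in \eqref{eq:sandwich} may differ, they always vanish together. This determines, in all weights, which Vandiver primes divide $N_m$.

\begin{theorem}\label{th:support}
Let $p$ be an odd prime and let $m\ge3$ be odd. The following conditions are equivalent:
\begin{enumerate}
\item $e_p(m)>0$;
\item $p=\lceil m/d\rceil$ for some positive integer $d$ that divides neither $m-1$ nor $m-2$.
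\end{enumerate}
If they hold, then $p$ divides $N_m$. If they fail and $p$ is a Vandiver prime, then $p$ does not divide $N_m$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Legendre}, each of the inequalities $e_p(m)>0$ and $b_p(m)>0$ is equivalent to $k>n$. This gives the assertions about $N_m$, by Theorem~\ref{th:lower} and Proposition~\ref{prop:Sharifi}.

It remains to compare the inequality $k>n$ with (2). An integer $d$ satisfies $n<d\le k$ if and only if $(p-1)d+3\le m\le pd$, that is, if and only if
\[
0\le pd-m\le d-3\ .
\]
On the other hand, for $d\ge1$, the equality $p=\lceil m/d\rceil$ means that $0\le pd-m\le d-1$. For $d\ge3$, the values $d-1$ and $d-2$ of $pd-m$ then occur precisely when $d$ divides $m-1$ and $m-2$ respectively. For $d\le2$, the displayed condition fails and $d$ divides $m-1$. This completes the proof.
\end{proof}

\section{Multiple zeta values and further questions}\label{sec:MZV}

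\subsection{Divisibility of odd zeta values modulo products}

Let $\calZ_m\subset\mathbb{R}$ be the abelian group generated by the multiple zeta values of weight $m$, and let $\calP_m\subset\Q\calZ_m$ be the $\Q$-span of the products $\calZ_i\calZ_{m-i}$ with $0<i<m$. For odd $m\ge3$, the numbers $b_p(m)$ are nonnegative: for odd $p$, this is part of Proposition~\ref{prop:Legendre}, and $b_2(m)=(m-3)/2$. They vanish for $p>m$, so we may form the positive integer
\[
B_m:=\prod_pp^{\,b_p(m)}\ .
\]

\begin{corollary}
For every odd $m\ge3$, we have $\zeta(m)\in B_m\calZ_m+\calP_m$.
\end{corollary}

\begin{proof}
Let $L$ be the image of $\calZ_m$ in $V:=\Q\calZ_m/\calP_m$; it is a free abelian group of finite rank. The coefficients of weight $m$ of the Drinfeld associator $\Phi_{\mathrm{KZ}}$ belong to $\calZ_m$ \cite[Prop.~3.2.3]{Fu03}, and that of $x^{m-1}y$ is $-\zeta(m)$. This series is group-like, and its series regularisation is group-like for $\Delta_*$ \cite{Ra,Fu11}. Reducing its component of weight $m$ modulo $\calP_m$, we therefore obtain an element $\psi$ of $\f_m\otimes V$ that satisfies the double shuffle relation. Its coefficients lie in $L$, so $\psi\in\f_m\otimes L$. Theorem~\ref{th:lower}, applied to the components of $\psi$ in a basis of $L$, shows that $c(\psi)\in B_mL$.
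\end{proof}

\subsection{The remaining exponents}

For odd $p$, Legendre's formula gives
\[
e_p(m)=\sum_{a\ge0}\left(\left\lfloor\frac{m-3}{p^a(p-1)}\right\rfloor-\left\lfloor\frac{m-1}{p^{a+1}}\right\rfloor\right),
\]
where all the summands are nonnegative. Theorem~\ref{th:lower} accounts for the whole of the summand with $a=0$, but only for $\max(v_p(m)-1,0)$ of the sum of the others. It does not decide, for instance, whether $27$ divides $N_{15}$ or whether $25$ divides $N_{23}$. A negative answer to either question would show that $\iota$ can fail to be surjective at a regular prime.

\begin{remark}
For $p=2$, a better bound than $b_2(m)$ follows from known results. Let $m=2r+1$. Zagier's formula \cite{Za}, which holds for all associators \cite{Te}, shows that one of the multiple zeta values with $r-1$ arguments equal to $2$ and one argument equal to $3$ is congruent to $\pm2\big(1-2r(1-4^{-r})\big)\zeta(m)$ modulo products. This gives $v_2(N_m)\ge m-2-v_2(m-1)$. We know of no identity that could play the same role at an odd prime.
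\end{remark}

\end{document}
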